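\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A maximum principle proof of the lower bound on the blow-up rate of the axisymmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be an axisymmetric solution of the Navier-Stokes equations in $\R^3\times(-T_0,0)$, and let $r$ be the distance to the axis. Chen, Strain, Tsai and Yau proved that the bound $|v|\le C_*(r^2-t)^{-1/2}$, with $C_*$ of any size, prevents blow-up at time zero. We give a short proof, in which the angular components of the velocity and the vorticity are compared with three explicit functions by the weak maximum principle. It uses no De Giorgi-Nash-Moser theory, scaling limit or energy inequality. It needs no hypothesis on the pressure, and it bounds $v$ explicitly on the whole space.
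\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of a viscous incompressible fluid filling $\R^3$ obey
\begin{equation}\tag{N-S}\label{nse}
\pd_t v+(v\cdot\nb)v+\nb p=\Delta v,\qquad \dv v=0 .
\end{equation}
We understand these equations in the sense of distributions. Let $r,\theta,z$ be cylindrical coordinates, with orthonormal frame $e_r,e_\theta,e_z$. A solution is {\it axisymmetric} if
\[
v=b+v_\theta e_\theta,\qquad b=v_re_r+v_ze_z,
\]
with $v_r,v_\theta,v_z$ independent of $\theta$. We call $v_\theta$ the {\it swirl} and $v_\theta/r$ the {\it angular velocity}. The vorticity $\om=\curl v$ has angular component $\om_\theta=\pd_zv_r-\pd_rv_z$.

Our aim is an elementary proof of the following statement.

\begin{theorem}\label{mainthm}
Let $(v,p)$ be an axisymmetric solution of \eqref{nse} in $D=\R^3\times(-T_0,0)$, with $v$ smooth in $x$ and H\"older continuous in $t$. Assume that, for some $C_*<\infty$,
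\begin{equation}\label{assumption}
|v(x,t)|\le C_*(r^2-t)^{-1/2}\quad\text{in }D .
\end{equation}
Then $v\in L^\infty(D)$. More precisely, there is an absolute constant $C$ such that
\begin{equation}\label{explicit}
|v|\le T_0^{-1/2}\exp\exp\big(C(1+C_*^2)\big)\quad\text{in }D .
\end{equation}
\end{theorem}

This contains the main theorem of Chen, Strain, Tsai and Yau \cite{CSTY1}. They assume in addition that $p\in L^{5/3}(D)$, and conclude that $v$ is bounded on bounded subsets of $D$.

Both \eqref{nse} and \eqref{assumption} are preserved by the scaling
\begin{equation}\label{rescale}
v^\lambda(x,t)=\lambda v(\lambda x,\lambda^2t),\qquad
p^\lambda(x,t)=\lambda^2p(\lambda x,\lambda^2t).
\end{equation}
Thus zooming in does not make $C_*$ small, and the classical criteria of Leray \cite{Le}, Serrin \cite{Se} and Caffarelli-Kohn-Nirenberg \cite{CKN} do not apply directly.

Let us review the known proofs. Without swirl, regularity goes back to Ladyzhenskaya \cite{La} and Ukhovskii-Yudovich \cite{UY}, and rests on the equation for $\om_\theta/r$. With swirl, \cite{CSTY1} proves a H\"older estimate for $\Gamma=rv_\theta$ at the axis by De Giorgi-Moser iteration. It then passes to a scaling limit without swirl and applies an $\e$-regularity criterion. The hypothesis was weakened, in particular to $|v|\le C_*/r$, in the sequel \cite{CSTY2} and by Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS}; local versions are in \cite{SS}. The proof in \cite{KNSS} is the simplest earlier one that we know. It extracts a bounded ancient solution by compactness and shows that it vanishes by two Liouville theorems. Both depend on a stable form of the strong maximum principle, obtained by a further compactness argument.

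A second route is due to Chen-Fang-Zhang \cite{CFZ}. By coupled energy estimates for two components of the vorticity, they showed that H\"older decay of $\Gamma$ at the axis is enough for finite energy solutions. See \cite{LZ,Wei,Pa} for logarithmic refinements, and \cite{OP} for double exponential bounds in terms of the weak $L^3$ norm. Recently Q.~S.~Zhang \cite{Zh} proved regularity of Leray-Hopf solutions with bounded $\Gamma$ under the one-sided condition $v_r\ge-C_*(-t)^{-1/2}$. He compares $\Gamma$ with the solution of a one-dimensional drift-diffusion problem, estimates that solution by boundary De Giorgi-Nash-Moser theory in a moving domain, and concludes by \cite{CFZ}.

Our proof has two steps. In Section \ref{sec:angular} an explicit barrier shows that, for $T_0=2$ and some $\al=\al(C_*)>0$,
\begin{equation}\label{key}
\frac{|v_\theta|}{r}\le C_1(-t)^{\al-1},\qquad -1\le t<0 .
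\end{equation}
So the maximum of the angular velocity is {\it integrable in time}. Now $v_\theta$ and $\om_\theta$ satisfy scalar parabolic equations whose source terms both contain the factor $v_\theta/r$. On a short final time interval these sources are therefore small, and in Section \ref{sec:main} this lets us bound the maximum of $|v|$ by a constant plus half of itself. The only other ingredients are two classical facts that do not involve axisymmetry. They are proved in the Appendix.

Two ideas are borrowed. The comparison of $\Gamma$ with a function of $r$ and $t$ alone is Zhang's \cite{Zh}. The plan of estimating the running maximum of $|v|$ through $\om_\theta$, without a scaling limit, appears in the appendix of \cite{CSTY2}, where the input is the H\"older estimate for $\Gamma$. What we add is the closed-form barrier, and the observation that \eqref{key} reduces the second step to the maximum principle as well. We use both the spatial and the temporal part of \eqref{assumption}, so we do not reprove the more general theorems of \cite{CSTY2,KNSS,SS,Zh}.

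\section{Proof of the main theorem}\label{sec:main}

We first set up a comparison principle for $v_\theta$ and $\om_\theta$. We then deduce Theorem \ref{mainthm} from \eqref{key}.

\subsection{Preliminary estimates}\label{sec:prelim}

By \eqref{rescale} we may take $T_0=2$, and we may also assume $C_*\ge1$. For $-1\le t<0$ set
\begin{equation}\label{Ndef}
N(t)=\max\Big\{1,\ \sup_{\R^3\times(-2,t]}|v|\Big\}\le C_*(-t)^{-1/2}.
\end{equation}
We have to bound $N(t)$ independently of $t$. The smoothing estimate for bounded solutions, Lemma \ref{smoothing}, gives absolute constants $c_k$ with
\begin{equation}\label{derivs}
|\nb^kv(x,t)|\le c_kN(t)^{k+1},\qquad -1\le t<0,\quad k\ge1 .
\end{equation}
Since $v$ is continuous in $t$, interpolation shows that $v$ and all its spatial derivatives are continuous on $\R^3\times[-1,0)$.

A smooth axisymmetric field $u$ is parallel to $e_z$ on the axis, so $|u_\theta|\le r\sup|\nb u|$. Taking $u=v$, $\om$ and $\pd_zv$, we find an absolute constant $C_0\ge1$ such that
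\begin{equation}\label{axis}
|v_\theta|\le C_0\,rN(t)^2,\qquad
|\om_\theta|+|\pd_zv_\theta|\le C_0\,rN(t)^3 .
\end{equation}
In particular $v_\theta$ and $\om_\theta$ extend continuously by zero to the axis. By \eqref{Ndef} and \eqref{derivs} they are bounded on $\R^3\times[-1,t]$ for each $t<0$.

\subsection{Comparison principle}\label{sec:comp}

For $\sigma\in\{-1,0,1\}$ define, in the region $r>0$,
\[
L_\sigma=\pd_t+b\cdot\nb-\Delta+\frac1{r^2}+\sigma\,\frac{v_r}{r}.
\]
The angular components of \eqref{nse} and of its curl are the familiar equations
\begin{equation}\label{eqs}
L_1v_\theta=0,\qquad L_{-1}\om_\theta=2\,\frac{v_\theta}{r}\,\pd_zv_\theta .
\end{equation}
The pressure is absent from the first one because $\pd_\theta p$ is independent of $\theta$ and has mean zero in $\theta$. All terms in \eqref{eqs} other than the time derivatives are continuous for $r>0$, so the equations hold there classically.

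The next lemma is the usual weak maximum principle.

\begin{lemma}\label{comparison}
Let $-1\le t_1<t_2<0$. Let $f$ and $h\ge0$ be continuous on $\R^3\times[t_1,t_2]$, and of class $C^2$ in $x$ and $C^1$ in $t$ where $r>0$ and $t>t_1$. Suppose that $f$ is bounded and vanishes on the axis, and that
\[
|f|\le h\quad\text{at }t=t_1,\qquad
|L_\sigma f|\le L_\sigma h\quad\text{for }r>0,\ t_1<t\le t_2 .
\]
Then $|f|\le h$ on $\R^3\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
With $N=N(t_2)$ we have $|b|\le N$ and $r^{-2}+\sigma v_r/r\ge-N^2/4$. Hence $\psi=e^{\mu t}(1+|x|^2)$ satisfies $L_\sigma\psi>0$ if $\mu>6+N+N^2/4$. For $\delta>0$ let $w=h\pm f+\delta\psi$. Then $L_\sigma w>0$, and $w$ is positive at $t=t_1$, on the axis, and for all large $|x|$. If $w$ had a zero, then at an earliest one we would have $\pd_tw\le0$, $\nb w=0$ and $\Delta w\ge0$, and so $L_\sigma w\le0$. Thus $w>0$. Let $\delta\to0$.
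\end{proof}

\subsection{Bounds for $v_\theta$ and $\om_\theta$}

Let $a(t)=C_1(-t)^{\al-1}$, so that $|v_\theta|/r\le a(t)$ by \eqref{key}. Put $K=6C_*+4C_0+1$. Since $a$ is integrable and $C_1/\al\ge1$ (see Theorem \ref{keythm}), we can fix $t_1\in(-1,0)$ by
\begin{equation}\label{t1}
\int_{t_1}^0a(s)\,ds=\frac{C_1}{\al}(-t_1)^\al=\e^3,\qquad \e=\frac1{2K}.
\end{equation}
Take any $t_2\in(t_1,0)$ and write
\[
N_1=N(t_1),\qquad N_2=N(t_2),\qquad M=N_1+\e N_2,\qquad
A(t)=\int_{t_1}^ta(s)\,ds\le\e^3 .
\]
We apply Lemma \ref{comparison} twice on $[t_1,t_2]$.

For the swirl take $h=N_1+N_2A(t)$. Then $|v_\theta|\le h$ at $t_1$, and by \eqref{eqs}
\[
|L_0v_\theta|=|v_r|\,\frac{|v_\theta|}{r}\le N_2\,a\le L_0h .
\]
Therefore
\begin{equation}\label{swirl}
|v_\theta|\le N_1+\e^3N_2\le M .
\end{equation}

For the vorticity take $h=C_0r\,\big(N_1^3+2N_2^3A(t)\big)$. Then $|\om_\theta|\le h$ at $t_1$ by \eqref{axis}. Since $b\cdot\nb r=v_r$ and $\Delta r=1/r$, we have $L_{-1}r=0$. So \eqref{eqs} and \eqref{axis} give
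\[
|L_{-1}\om_\theta|\le 2a\cdot C_0rN_2^3=L_{-1}h .
\]
Therefore
\begin{equation}\label{vort}
|\om_\theta|\le C_0r\,(N_1^3+2\e^3N_2^3)\le 2C_0\,rM^3 .
\end{equation}

\subsection{Regularity of the solution}

It remains to recover $b$ from $\om_\theta$. If $S$ is the reflection $x_2\mapsto-x_2$, then $b(x)=\frac12\big(v(x)+Sv(Sx)\big)$. Thus $b$ is smooth across the axis, with $\dv b=0$ and $\curl b=\om_\theta e_\theta$. By \eqref{assumption}, $|b|\le C_*/r$.

Fix $t\in[t_1,t_2]$ and let $\ell=1/M$. At points with $r\ge\ell$ we have $|b|\le C_*M$. If $x$ is within distance $\ell$ of the axis, then the ball $B=B(x,\ell)$ lies in the cylinder $\{r<2\ell,\ |z-x_3|<\ell\}$. The integral of $1/r$ over this cylinder is $8\pi\ell^2$. Lemma \ref{divcurl} and \eqref{vort} now yield
\[
|b(x,t)|\le\frac1{|B|}\int_B|b|+\ell\sup_B|\om_\theta|
\le\frac{6C_*}{\ell}+4C_0\ell^2M^3=(6C_*+4C_0)M .
\]
Adding \eqref{swirl}, we get $|v|\le KM$ on $\R^3\times[t_1,t_2]$. Since also $N_1\le KM$,
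\[
N_2\le KM=KN_1+\tfrac12N_2 .
\]
As $N_2$ is finite, \eqref{Ndef} and \eqref{t1} give
\[
N_2\le2KN_1\le2KC_*(-t_1)^{-1/2}=2KC_*\Big(\frac{8K^3C_1}{\al}\Big)^{1/(2\al)} .
\]
The right side does not depend on $t_2$, so $v\in L^\infty(D)$. Inserting the values of $\al$ and $C_1$ from Theorem \ref{keythm} and undoing the scaling gives \eqref{explicit}. This proves Theorem \ref{mainthm}, given \eqref{key}.

\section{Angular velocity estimate for axisymmetric solutions}\label{sec:angular}

We now prove \eqref{key}. From Section \ref{sec:main} we need only Subsections \ref{sec:prelim} and \ref{sec:comp}.

\begin{theorem}\label{keythm}
Let $v$ be as in Theorem \ref{mainthm}, with $T_0=2$ and $C_*\ge1$. Set
\[
\al=\tfrac12e^{-2C_*^2},\qquad C_1=C_0C_*^2\,e^{2C_*^2}.
\]
Then $|v_\theta|\le C_1\,r\,(-t)^{\al-1}$ in $\R^3\times[-1,0)$.
\end{theorem}

We look for a self-similar supersolution of the equation for $\Gamma=rv_\theta$. In the variable $\rho=r/\sqrt{-t}$ there is an outward drift $\rho/2$, while the fluid moves inward at speed at most $C_*$. For large $\rho$ the outward drift wins. On the remaining bounded interval we bend the profile enough for diffusion to make up the difference.

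\subsection{The barrier}

For $\rho\ge0$, with $s_+=\max\{s,0\}$, define
\[
g(\rho)=\exp\Big(\tfrac18\,(4C_*-\rho)_+^2\Big),\qquad
F(\rho)=\int_0^\rho s\,g(s)\,ds .
\]
Then $g\in C^1$, $F\in C^2$ and $1\le g\le e^{2C_*^2}=1/(2\al)$. Moreover
\begin{equation}\label{gF}
-g'=\Big(C_*-\frac\rho4\Big)_+\,g\ge\Big(C_*-\frac\rho4\Big)g,
\qquad
\frac{\rho^2}{2}\le F\le\frac{\rho^2}{4\al}.
\end{equation}
Let
\[
\Phi(r,t)=(-t)^\al F(\rho),\qquad \rho=\frac r{\sqrt{-t}} .
\]
We have $\pd_t\rho=\rho/(-2t)$, $F'=\rho g$ and $F''-F'/\rho=\rho g'$. Also $\sqrt{-t}\,v_r\ge-C_*$ by \eqref{assumption}. Hence, for $r>0$, using \eqref{gF} in the last line,
\begin{align*}
r\,L_1\Big(\frac\Phi r\Big)
&=\pd_t\Phi+v_r\pd_r\Phi-\pd_r^2\Phi+\frac1r\pd_r\Phi\\
&=(-t)^{\al-1}\Big\{\rho\Big[\Big(\frac\rho2+\sqrt{-t}\,v_r\Big)g-g'\Big]-\al F\Big\}\\
&\ge(-t)^{\al-1}\Big\{\frac{\rho^2}{4}\,g-\frac{\rho^2}{4}\Big\}\ \ge\ 0 .
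\end{align*}

\subsection{Comparison with the swirl}

Let $h=2C_0C_*^2\,\Phi/r$. We have just shown that $L_1h\ge0=|L_1v_\theta|$. By \eqref{gF},
\[
C_0C_*^2\,r\,(-t)^{\al-1}\le h\le C_1\,r\,(-t)^{\al-1}.
\]
In particular $h$ extends continuously to the axis. Since $N(-1)\le C_*$, the lower bound and \eqref{axis} give $|v_\theta|\le h$ at $t=-1$. Lemma \ref{comparison}, applied on $[-1,t_2]$ for every $t_2<0$, shows that $|v_\theta|\le h$ in $\R^3\times[-1,0)$. The upper bound for $h$ completes the proof of Theorem \ref{keythm}, and with it that of Theorem \ref{mainthm}.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The two facts below are classical and involve no symmetry. We include their proofs for completeness.

\begin{lemma}\label{divcurl}
If $u$ is a smooth divergence free field on $\R^3$ and $B=B(x,\ell)$, then
\[
|u(x)|\le\frac1{|B|}\int_B|u|+\ell\,\sup_B|\curl u| .
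\]
\end{lemma}

\begin{proof}
Let $m(s)$ be the mean of $u$ over $\pd B(x,s)$, and let $n$ be the outer normal. Since $\Delta u=-\curl\curl u$,
\[
m'(s)=\frac1{4\pi s^2}\int_{B(x,s)}\Delta u
=-\frac1{4\pi s^2}\int_{\pd B(x,s)}n\times\curl u .
\]
Hence $|u(x)-m(s)|\le\ell\sup_B|\curl u|$ for $0<s<\ell$. Average in $s$ with weight $3s^2/\ell^3$.
\end{proof}

The second lemma is the quantitative form of Serrin's interior regularity theorem \cite{Se}; see also \cite[Section 4]{KNSS}.

\begin{lemma}[Smoothing of bounded solutions]\label{smoothing}
Let $v$ solve \eqref{nse} in $\R^3\times(t_0-N^{-2},t_0)$, with $|v|\le N$. Suppose $v$ is continuous in $x$ and in $t$, up to and including $t=t_0$. Then $|\nb^kv(\cdot,t_0)|\le c_kN^{k+1}$ for all $k\ge1$, with $c_k$ depending only on $k$.
\end{lemma}

\begin{proof}
By translation and scaling, assume $t_0=0$ and $N=1$. Let $P_j$, $j\ge0$, be the Littlewood-Paley projections to frequencies $|\xi|\sim2^j$, and let $P_{-1}$ be the low frequency remainder. We use the following standard bounds \cite[Chapter 2]{BCD}. For $s\ge0$,
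\[
\|P_jf\|_\infty\le C_s2^{-js}\|f\|_{C^s},\qquad
\|f\|_{C^s}\le C_s\sum_{j\ge-1}2^{js}\|P_jf\|_\infty .
\]
If $T$ is a Fourier multiplier, smooth away from the origin and homogeneous of degree $d$, then for $j\ge0$ and $t\ge0$,
\[
\|e^{t\Delta}TP_jf\|_\infty\le C_T\,2^{jd}e^{-c4^jt}\|P_jf\|_\infty .
\]

The curl of \eqref{nse} is $(\pd_t-\Delta)\om=-\curl\dv(v\otimes v)$. It contains no pressure, and both sides are derivatives of bounded functions. Applying $(-\Delta)^{-1}\curl P_j$, $j\ge0$, we obtain
\[
(\pd_t-\Delta)P_jv=TP_j(v\otimes v),\qquad T=\Delta^{-1}\curl\curl\dv ,
\]
where $T$ has degree one. For $-1<t'<t\le0$, Duhamel's formula gives
\[
\|P_jv(t)\|_\infty\le Ce^{-c4^j(t-t')}+C2^{-j}\sup_{t'\le t''\le t}\|P_j(v\otimes v)(t'')\|_\infty .
\]

We claim that $\|v(t)\|_{C^{m/2}}\le C(m,\tau)$ on $[\tau,0]$, for every integer $m\ge0$ and every $\tau\in(-1,0)$. For $m=0$ this is the hypothesis. If it holds for $m$, then $v\otimes v$ obeys a bound of the same form. Taking $t'=(\tau-1)/2$ above, we get $\|P_jv(t)\|_\infty\le C(m,\tau)\,2^{-j(1+m/2)}$ on $[\tau,0]$. As $\|P_{-1}v\|_\infty\le C$, summation in $j$ gives the claim for $m+1$. The lemma is the case $m=2k$.
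\end{proof}

\end{document}
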